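# Two-colour rectangle tiling is NP-hard: a complete dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to rotation there are six unit squares with two-coloured edges. Given the side lengths of a rectangle and the number of tiles of each type, in binary, can the rectangle be tiled so that adjacent colours match? We prove that this question about eight integers is NP-hard, even for a square board and three tile types. We then complete the classification begun by Aichholzer et al. Of the 39 classes of tile types, 32 are solvable in polynomial time and 7 are NP-hard, two of them under randomized reductions or the generalized Riemann hypothesis.

## 1. Introduction

Draw an *arm* from the centre of a tile to each edge of the first colour. The six types are I (no arm), II (one arm), III (two opposite arms), IV (two perpendicular arms), V (three arms) and VI (four arms).

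An instance of *perfect rectangular tiling* consists of binary integers $w\le h$ and $n_1,\dots,n_6$ with $\sum n_i=wh$. It asks for a tiling of the board with $w$ columns and $h$ rows that uses exactly $n_i$ tiles of type $i$, with arms matching across interior edges. Tiles may be rotated, and the boundary is unconstrained.

The *class* of an instance is the set of types with $n_i>0$. *Duality* exchanges the two colours, so it swaps I with VI and II with V. Up to duality there are 39 classes.

**Previous work.** Aichholzer, Ganian, Keldenich, Löffler, Meijer, de Vlas, Weinberger and Wenk [1] introduced the problem. They solved 30 classes in polynomial time and three in pseudo-polynomial time. They left six classes open, conjecturing that two are polynomial and four are pseudo-polynomial. They proved NP-hardness only for polygonal boards with unboundedly many corners.

As a likely source of difficulty for rectangles they identified the following *perimeter problem* [1, Problem 1], whose complexity they left open. Given $n$, write $n=\sum a_ib_i$ in positive integers so as to minimize
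$$\sum_{i\le4}(a_i+b_i)+\sum_{i\ge5}(2a_i+b_i).$$

Earlier hardness results for edge-matching puzzles with a prescribed inventory [3, 4] use more colours and list the tiles individually. Hardness results for finding a divisor in an interval (see [8]) do not apply directly, because a tiling can put leftover area into further rectangles.

**Theorem 1.** Up to duality, the following hold.

1. The class ⟨I,II,VI⟩ is NP-hard, even on square boards.
2. The classes ⟨I,II,III,VI⟩, ⟨I,II,III,IV,VI⟩, ⟨I,II,III,V,VI⟩ and ⟨I,II,III,IV,V,VI⟩ are NP-hard.
3. The classes ⟨I,II,IV,VI⟩ and ⟨I,II,V,VI⟩ are NP-hard under randomized reductions. Assuming the generalized Riemann hypothesis (GRH), they are NP-hard under deterministic reductions.
4. The classes ⟨I,II,IV,V,VI⟩ and ⟨I,III,IV,VI⟩ are in P.

The reductions in parts 1 and 2 are deterministic and unconditional. Part 4 proves both polynomial-time conjectures of [1]. The other 30 classes are those placed in P by [1, Table 1].

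The randomized reductions err only on no-instances. Hence, unless NP = ZPP, **a class fails to be in P exactly when it contains I, VI and at least one of II and V, and is not ⟨I,II,IV,V,VI⟩.**

**Theorem 2.** The perimeter problem is NP-hard under randomized reductions, and under deterministic reductions assuming GRH. The same holds with the objective $\sum(a_i+b_i)$.

We do not prove membership in NP, or the four pseudo-polynomial upper bounds conjectured in [1]. Part 2 shows that those four classes have no polynomial algorithm unless P = NP.

## 2. Preliminaries

The *horizontal state* of a cell is $1$, $0$ or $\ast$ according as it has both, neither or exactly one of its horizontal arms. The *vertical state* is defined likewise. The pairs (horizontal, vertical) are:

| I | II | III | IV | V | VI |
|---|---|---|---|---|---|
| $(0,0)$ | $(\ast,0),(0,\ast)$ | $(1,0),(0,1)$ | $(\ast,\ast)$ | $(\ast,1),(1,\ast)$ | $(1,1)$ |

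A word over $\{0,1,\ast\}$ is *valid* if consecutive non-star symbols differ exactly when an odd number of stars separates them. An assignment of states comes from a tiling if and only if the horizontal word of every row and the vertical word of every column are valid.

A row or column is *full* if its word is all 1, *empty* if it is all 0, and *mixed* otherwise. A mixed line contains a star, and there are $n_2+n_5+2n_4$ stars in total.

We use the elementary fact that a finite edge-connected set of cells is a rectangle if no $2\times2$ window contains exactly three of them.

All our reductions start from a theorem of Manders and Adleman [7; 5, problem AN1]. Given $0\le c<Q$ and $\xi\ge1$, it is NP-complete to decide whether $x^2\equiv c\pmod Q$ for some $1\le x\le\xi$, even if the factorization of $Q$ is supplied.

If $Q\mid2c$, the least positive solution, if there is one, is the least $x>0$ with $\gcd(c,Q)\mid x^2$. It can be read off from the factorization. So we may assume $Q\nmid2c$, and the question is whether
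$$x^2=c+Qz,\qquad 0\le x\le\xi \tag{QC}$$
has an integer solution. Every solution has $x\ge1$ and $0\le z\le\xi^2$.

In Sections 3–5, $K=2\max(Q,\xi,K_0)$, where $K_0$ is a sufficiently large absolute constant. Implied constants are absolute. All other notation is local to its section.

## 3. Three tile types on a square

We construct a hyperbola $ab=n$ such that, along a short arc, the nearby lattice points are the solutions of (QC). Put
$$L=K^2,\quad M=K^{10},\quad p=(L+1)M+1,\quad q=LM+1,\quad \lambda=Qpq,$$
$$A=\lambda p,\quad B=\lambda q,\quad J=(\xi+\tfrac12)M,\quad n=AB-pqc,\quad S=A+B+J.$$

**Lemma 3.**

(i) If (QC) is solvable, then $n=ab+t_1^2+\dots+t_4^2$ with $a\ge1$, $1\le b\le B$, $0\le t_i\le B$ and $a+b+3\sum t_i\le S$.

(ii) If $n=\sum a_ib_i$ in positive integers with $b_i\le B$ and $\sum(a_i+b_i)\le S$, then (QC) is solvable.

*Proof.* Since $q(L+1)-pL=1$, every integer pair $(a,b)$ can be written uniquely as
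$$a=A+px+(L+1)z,\qquad b=B-qx-Lz$$
with integers $x,z$. Put $u=a+b-A-B=Mx+z$ and $d=B-b$. Then $qu-Md=z$, and expanding $ab=(A+u+d)(B-d)$ gives
$$r:=n-ab=d(u+d)-\lambda z-pqc=pq(x^2-c-Qz)+E, \tag{1}$$
where $E=(q(L+1)+pL)xz+L(L+1)z^2$. If $x=O(K)$ and $z=O(K^2)$, then $E=O(K^{17})$.

(i) A solution gives $r=E\ge0$. By Lagrange's theorem, $r=\sum t_i^2$ with $t_i=O(K^{8.5})$. The available slack is $S-a-b=J-u\ge M/2-K^2$, which suffices.

(ii) Let $(a,b)$ be a pair with the largest sum, and put $y=S-a-b=J-u$. Since $a_ib_i\le(a_i+b_i)^2/4$,
$$n\le(a+b)S/4,\qquad 0\le r\le y^2/4. \tag{2}$$
We have $2n-BS=B(\lambda M-J)-2pqc>0$, so $a+b\ge2B$. Thus $a\ge B\ge b$ and $y\le\lambda M+J\le B$. It follows that
$$n\le B(a+b-B)+\tfrac14By=B\left(A+J-\tfrac34y\right).$$
Hence $y\le2J$, so $|u|\le J$ and $r\le J^2=O(K^{22})$. In comparison, $pq\ge K^{24}$.

By (1) and $d(u+d)\ge-u^2/4$,
$$\lambda Md=\lambda qu+r+pqc-d(u+d)\le\lambda qJ+2\lambda.$$
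So $0\le d\le q(\xi+\frac12)+1$. The first expression for $r$ in (1) now gives $z=O(K^2)$. Therefore $x=(d-Lz)/q$ lies strictly between $-1$ and $\xi+1$. Finally $|r-E|<pq$, so (1) forces $x^2=c+Qz$. ∎

**Proof of Theorem 1(1).** Take
$$w=h=4S^2,\qquad n_6=w(w-B-2)+n,\qquad n_2=w+S,$$
and let all other tiles be of type I.

Suppose (QC) is solvable. Place VI-tiles in the bottom $w-B-2$ rows, in an $a\times b$ block in the top left corner, and in well-separated squares of sides $t_i$ along the top side. Each cell adjacent to one of these blocks receives a II pointing at it. This uses $w+a+b+3\sum t_i\le n_2$ tiles of type II. Put the remaining II-tiles at the right end of the top row, pointing off the board, and fill the rest with I.

Conversely, take a tiling. If three cells of a $2\times2$ window are VI, the fourth has two perpendicular arms and is also VI. So the components of VI-cells are rectangular blocks. Every cell adjacent to a block is a II, and no II is adjacent to two blocks.

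Call a block *spanning* if it has a side of length $w$. A spanning block has $w$ or $2w$ neighbours. Any other $a\times b$ block has at least $a+b\ge2\sqrt{ab}$ neighbours. Without a spanning block we would have $n_2\ge2\sqrt{n_6}>w+S$.

Since $n_2<2w$, there is exactly one spanning block, and we may assume that it consists of the bottom rows. The other blocks satisfy $\sum(a_i+b_i)\le S$, so their total area is less than $w$. As $n<w$, this area is $n$, and the spanning block has $w-B-2$ rows.

The next row consists of II-tiles pointing down. Every other block needs its own II-tiles below it, so it has height at most $B$. Lemma 3(ii) applies. ∎

## 4. The four hard classes containing III

Here feasibility reduces to finding a lattice point between two hyperbolas, which we make almost osculate. Put
$$M=K^{10},\quad \kappa=K^5,\quad \lambda=2QM^2,\quad \beta=\lambda(M+1),$$
$$\sigma=\lambda(2M+1),\qquad \omega=2QM(M+1)(2M+1)-\kappa,$$
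$$F_0=2M^2c+K^4M,\qquad H_0=\kappa M(\xi+\tfrac12),\qquad G_0=H_0-F_0.$$
Then $|F_0|,|G_0|\le\lambda$ and $0\le\omega-\sigma\le3\lambda$. Set $N=\sigma\beta-F_0$ and $n_3=\omega\beta+G_0$. For integers $k,b$ define
$$F=(\sigma-k)(b+k)-N,\qquad G=n_3-b(\omega+k).$$

**Lemma 4.**

(i) If (QC) is solvable, there are $k,b\ge2$ with $1\le F\le M^2$ and $k\le G\le M^2$.

(ii) If $0\le k\le\sigma$ and $F,G\ge0$, then (QC) is solvable.

*Proof.* Put $u=\beta-b$, $v=k-u$, $x=v-u$ and $z=Mx-u$. This is a bijection between integer pairs $(k,b)$ and $(x,z)$, and $k=(2M+1)x-2z$. Expansion gives
$$\begin{aligned}F&=F_0+(\sigma-k)v-\beta k=F_0+\lambda z-kv,\\ G&=G_0+(\omega+k)u-\beta k=G_0-(\lambda+2QM)z-\kappa u+ku.\end{aligned}\tag{3}$$
If $x=O(K)$ and $z=O(K^2)$, it follows that
$$\begin{aligned}F&=2M^2(c+Qz-x^2)+K^4M+O(K^3M),\\ F+G&=K^5M(\xi+\tfrac12-x)+O(K^3M).\end{aligned}\tag{4}$$
A solution of (QC) has $M\le k\le3KM$, so (4) proves (i).

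For (ii), the first expressions in (3) give
$$0\le(\omega+k)F+(\sigma-k)G=(\omega+k)F_0+(\sigma-k)G_0+k\big[(\sigma-k)(\omega+k)-\beta(\sigma+\omega)\big].$$
The bracket is at most $\sigma\omega-\beta(\sigma+\omega)=-\lambda M\kappa$. After division by $\lambda$ we obtain
$$k(M\kappa-2)\le(2M+1)H_0+3\lambda,$$
and hence $k\le(2M+1)(\xi+\frac23)$.

Now $F_0<\sigma-k$ and $G_0<\omega+k$, so (3) forces the integers $u,v$ to be nonnegative. Thus $0\le u,v\le k$. The second expressions in (3) then give $-1\le z\le1+k^2/\lambda=O(K^2)$.

Consequently $x=(k+2z)/(2M+1)$ lies strictly between $-1$ and $\xi+1$. By (4), $0\le F\le F+G=O(K^6M)$, which forces $x^2=c+Qz$. ∎

**Proof of Theorem 1(2).** Choose $n_4,n_5\in\{0,1\}$ according to the class. With $n_3$ as above, put
$$w=\sigma+\omega,\quad h=N+n_3+\sigma+1,\quad n_2=\sigma-n_5-2n_4,\quad n_6=N-n_4-n_5.$$
All remaining tiles are of type I.

Suppose a tiling exists. Fewer than $h$ tiles are not I, so no column is full. There are $\sigma$ stars. So there are $\sigma-k$ mixed columns for some $0\le k\le\sigma$, and at most $k$ mixed rows. Let $b$ be the number of full rows.

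The $N$ tiles of types IV, V and VI lie in nonempty rows and nonempty columns, so $F\ge0$. Each full row meets each of the $\omega+k$ empty columns in a III, so $G\ge0$. Lemma 4(ii) applies.

Conversely, take $k,b$ from Lemma 4(i). Put $l=\sigma-k$, $t=b+k$ and $g=l-F+1$. Number and read the board from the bottom left, and use the following words.

- Columns $1,\dots,g-1$ read $1^t\ast0\cdots0$.
- Columns $g+1,\dots,l+1$ read $1^{t-1}\ast0\cdots0$.
- Rows $1,\dots,b$ are full.
- Rows $b+1,\dots,t-1$ read $1^{l+1}\ast0\cdots0$, except that in row $b+1$ the run of ones is longer by $G-k+1$.
- Row $t$ reads $1^{g-1}\ast0\cdots0$.
- All other rows and columns are empty.

Every star is paired with a 0, so there are $l+k=\sigma$ tiles of type II. There are $lt-F=N$ tiles of type VI. The number of III-tiles is
$$b(w-l)+(k-1)+(G-k+1)=n_3.$$

If $n_5=1$, move the star of column 1 down one cell. This replaces a VI and a II by a V and a I. If $n_4=1$, move the star of column $g-1$ down one cell and the star of row $t$ left one cell. This replaces a VI and two II-tiles by a IV and two I-tiles. All counts are now correct. ∎

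## 5. The perimeter problem and the last two hard classes

In these problems nothing keeps the main rectangle away from a square. This allows accidental solutions of Pell-type inequalities, which we must exclude.

Let $\Delta=K^{12}$. Call an even integer $U>\Delta$ *good* if, for all integers $t,d$ with $0<|d|\le\Delta$,
$$|t^2-dU^2|\le\Delta\quad\Longrightarrow\quad t^2=dU^2.$$

**Lemma 5.** A random even $U\in[\Delta^4,2\Delta^4]$ is good with probability $1-O(1/\Delta)$. Under GRH, a good $U$ can be computed in time polynomial in $\log\Delta$.

*Proof.* Negative $d$ and square $d$ cause no failure, because $U>\Delta$. Write $\|\cdot\|$ for the distance to the nearest integer. If $U$ fails for a positive nonsquare $d$, then $\|U\sqrt d\|\le\Delta^{-3}$.

For every integer $g\ge1$ we have $\|g\sqrt d\|\ge1/(3g\sqrt d)$, since $|t^2-dg^2|\ge1$ for all integers $t$. So two values of $U$ that fail for the same $d$ differ by at least $\Delta^{5/2}/6$. Summing over $d$, only $O(\Delta^{5/2})$ values fail.

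Under GRH, every nonsquare integer $f$ with $|f|\le\Delta$ is a quadratic nonresidue modulo some odd prime below $C\log^2\Delta$, for an absolute constant $C$. This is the Ankeny–Bach bound [2]. Let $\Pi$ be the product of all these primes. Take $U=2^e\Pi$, where $e$ is least with $2^e>6\Delta^2\Pi$.

Suppose $0<|t^2-dU^2|\le\Delta$. This number is a square modulo $\Pi$, so it equals $s^2$ for an integer $s\ge1$. Then $(t-s)(t+s)=dU^2$ is nonzero and divisible by $4^e$, and the two factors have gcd at most $2\Delta$. So one factor has absolute value at least $4^e/(2\Delta)$. Both have absolute value at most $3\Delta U$, contradicting the choice of $e$. ∎

Fix $\varepsilon\in\{1,-1\}$ and an even $U>\Delta$. Let $Z=\lfloor(\xi^2-c)/Q\rfloor$, and choose $\kappa\in\{K^6,K^6+1\}$ with $\kappa\equiv Z\pmod2$. Put
$$J=K^5,\quad \mu=\tfrac12(QU^2-Z-\varepsilon\kappa),\quad n=\mu^2-cU^2-\varepsilon\kappa Z,\quad S=2\mu+J.$$
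For integers $a,b$ write $r=\varepsilon(ab-n)$.

**Lemma 6.**

(i) If (QC) is solvable, there are $a,b\ge U^2$ with $r\ge0$ and $12\sqrt r\le S-a-b\le J$.

(ii) If $U$ is good, $4n/S\le a+b\le S$ and $0\le r\le(S-a-b)^2$, then (QC) is solvable.

*Proof.* Put $j=a+b-2\mu$, $t=a-b$ and $d=4c+2Qj$. Then $d\ne0$ because $Q\nmid2c$, and
$$4(ab-n)=dU^2-t^2+(j-2Z)(j-2\varepsilon\kappa). \tag{5}$$

(i) Take $a,b=\mu+z\pm Ux$. These are at least $U^2$, since $Q\ge3$. We have $0\le z\le Z$, and (5) gives $0\le r=(Z-z)(\kappa-\varepsilon z)=O(K^8)$. Also $S-a-b=K^5-2z$.

(ii) We have $S-4n/S\le3J$, so $|j|\le2J$ and $r\le9J^2$. Hence $d=O(K^6)$, and (5) gives $dU^2-t^2=O(K^{11})$. Since $U$ is good, $t^2=dU^2$.

So $t$ is even, and therefore $j=2z$ is even. The rational number $x=|t|/(2U)$ satisfies $x^2=c+Qz$ and is thus an integer. Finally, $r=(Z-z)(\kappa-\varepsilon z)\ge0$ and $|z|<\kappa$ imply $z\le Z$, that is, $x\le\xi$. ∎

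**Proof of Theorem 2.** Take $\varepsilon=-1$ and $U$ from Lemma 5. If (QC) is solvable, the pair $(a,b)$ and four squares summing to $r$ have cost at most $a+b+12\sqrt r\le S$ under either objective. Conversely, in a decomposition of cost at most $S$, the pair with the largest sum satisfies (2). So Lemma 6(ii) applies when $U$ is good. ∎

**Proof of Theorem 1(3).** Take $\varepsilon=1$, $w=h=n+2$, $n_3=0$ and $n_6=n-S+1$. We use two inventories, each completed by I-tiles:
$$(n_2,n_4,n_5)=(0,1,S-2)\qquad\text{or}\qquad(n_2,n_4,n_5)=(1,0,S-1).$$
The first lies in the dual of ⟨I,II,IV,VI⟩, and the second lies in ⟨I,II,V,VI⟩. Call the unique IV or II the *special* tile.

Suppose (QC) is solvable. In the bottom left corner place an $a\times b$ box with all arms present except those crossing its top and right sides. It contains one IV and $a+b-2$ tiles of type V.

Along its bottom side, cut out at most four well-separated squares of I-tiles with total area $r$. This creates at most $12\sqrt r$ further V-tiles. Obtain the remaining V-tiles, at most $J$ of them, by deleting the bottom arms of VI-tiles in the bottom row. This realizes the first inventory. For the second, give the IV an upward arm ending in a II.

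Conversely, take a tiling, and let $\Gamma$ be a component of non-I cells connected by arms. It has fewer than $w$ cells, so after reflections it avoids the top row and right column of the board. The rightmost cell in its top row has no upward or rightward arm, so it is special. The same holds for the highest cell in its rightmost column. Hence $\Gamma$ is the only component, and the special tile is the top right corner of its bounding box.

If the special tile is a II, we may assume it points down. Its neighbour has no rightward arm and is a V. Deleting the II together with this connection gives a tiling with the first inventory. So assume that the special tile is a IV.

Following its two arms, we meet only V-tiles until we reach the boundary. So the bounding box is an $a\times b$ box in the corner, with $a+b-2$ V-tiles whose missing arms face outward.

If three cells of a $2\times2$ window in the box are I, so is the fourth. Thus the I-cells in the box form rectangles $a_i\times b_i$, of total area $ab-n=r$. Each has $a_i+b_i$ V-tiles above it and to its right whose missing arms face it. Therefore
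$$a+b+\sum(a_i+b_i)\le S,$$
which gives $0\le r\le(S-a-b)^2$. Also $4n\le(a+b)^2\le(a+b)S$. Lemma 6(ii) applies when $U$ is good. ∎

## 6. The class ⟨I,II,IV,V,VI⟩

**Theorem 7.** Put $m=n_4$ and $s=n_2+n_5$. An instance of this class is tileable if and only if $s+m\ge w$ or
$$\min(n_1+n_2,\;n_5+n_6)\le\lfloor s^2/4\rfloor+sm+\tbinom m2 .$$

*Proof. Necessity.* Suppose $s+m<w$. Some row and some column contain only I and VI. These types cannot be adjacent, so by duality we may assume that both lines consist of I-tiles. Then no row is full, and every IV, V or VI lies in a mixed row.

Let $s_h$ and $s_v$ count the horizontal and vertical stars on II- and V-tiles, so $s_h+s_v=s$. Order the rows by distance from the row of I-tiles. In any row, the number of nonzero vertical states is at most the number of vertical stars in that row and earlier rows.

At most $s_h$ mixed rows contain no IV, and each has at most $s_v+m$ such states. The $i$-th last row containing a IV has at most $s_v+m-i+1$. Summing,
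$$m+n_5+n_6\le s_hs_v+sm+\tbinom{m+1}2,$$
which gives the bound.

*Sufficiency when $s+m\ge w$.* Choose $0\le\beta\le n_5$, $1\le\gamma\le m$ and $0\le\delta\le n_2$ with sum $w$. Fill the board in reading order with
$$(\ast,1)^{n_5-\beta}\,(1,1)^{n_6}\,\big[(1,\ast)^\beta(\ast,\ast)^\gamma(0,\ast)^\delta\big]\,(0,0)^{n_1}\,(\ast,0)^{n_2-\delta}\,(\ast,\ast)^{m-\gamma}.$$
Each column meets the bracket once, so its word is valid. If $\gamma$ is odd, the rows are valid too. If $\gamma$ is even, remove one IV from the bracket and reinsert it at the bracket position in the last column. A star at the end of a row is always valid.

*Sufficiency when $s+m<w$.* By duality, assume that $X=n_5+n_6$ satisfies the bound. Consider lattice paths from the left side of the board to the bottom side, with steps R (right), D (down) and G (diagonally down and right). The *volume* of a path is the number of cells wholly below it.

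Start with $\mathrm R^{\lceil s/2\rceil}\mathrm G^m\mathrm D^{\lfloor s/2\rfloor}$, whose volume equals the bound. By adjacent swaps, move the D-steps one at a time to the front, deleting each on arrival. Then move the R-steps one at a time to the end, again deleting each on arrival. Whenever $\mathrm G^i$ remains, replace it by $\mathrm{RG}^{i-1}$, which has the same volume, and continue. Each swap lowers the volume by one. So we reach a path of volume $X$ in which at most one D is adjacent to an R.

Give states $(1,1)$ to cells below this path, $(0,0)$ to cells above it, and $(\ast,\ast)$ to cells it crosses. For each R, choose one of its two adjacent cells and make the vertical state a star. For each D, do the same with the horizontal state. All words are valid. A chosen cell is a V if it is below the path and a II otherwise, provided no cell is chosen twice.

Only consecutive steps RD (below the path) or DR (above it) can share a cell. So if a D is adjacent to an R, make it a II, and make the R following it, if any, a V. Among the other R- and D-steps, make as many V as the supply allows, and make the rest II. This uses at most $\max(1,s-n_5)=n_2$ tiles of type II.

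If V-tiles are left over, then every R is a V, so the VI-tiles form an initial segment of each row. Change the required number of them to $(\ast,1)$, working from the left.

We have used at most $\lceil s/2\rceil+m+1<w$ columns. Put the leftover IV-tiles at the top of the last column, followed by the leftover II-tiles as $(\ast,0)$. ∎

## 7. The class ⟨I,III,IV,VI⟩

Write $X=n_6$, $Y=n_1$, $Z=n_3$ and $m=n_4$. The finitely many instances with $h\le3$ can be decided directly.

### 7.1 Many IV-tiles

**Proposition 8.** If $m\ge w$ and $h\ge4$, a tiling exists for all $X,Y,Z\ge0$.

*Proof.* First suppose $w\mid m$. Let $x,y,t$ be the residues of $X,Y,Z$ modulo $w$. We build a band with one IV in each column, vertical state 1 below it and vertical state 0 above it.

The table gives the horizontal words of the band from bottom to top. In the last three lines, $\alpha=w-x$, $\beta=w-t$ and $\gamma=w-y$ are positive and sum to $w$.

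| $x+y+t$ | Case | Rows |
|---|---|---|
| $0$ | | $\ast^w$ |
| $w$ | $y=0$ | $1^x\ast^t$; $\ \ast^x1^t$ |
| $w$ | $y$ odd | $1^x\ast^y0^t$; $\ \ast^x0^y\ast^t$ |
| $w$ | $x$ odd | $\ast^y1^x\ast^t$; $\ 0^y\ast^x1^t$ |
| $w$ | $x,y$ even, $y>0$ | $\ast1^x\ast^{y-1}0^t$; $\ 0\ast^x0^{y-1}\ast^t$ |
| $2w$ | $\beta$ odd | $1^x\ast^\alpha$; $\ 0^\gamma\ast^\beta1^\alpha$; $\ \ast^\gamma0^y$ |
| $2w$ | $\beta,\alpha$ even | $1^{x-1}\ast^\alpha1$; $\ 0^\gamma\ast^{\beta-1}1^\alpha\ast$; $\ \ast^\gamma0^y$ |
| $2w$ | $\beta$ even, $\alpha$ odd | $1^{x-2}\ast^{\alpha+1}1$; $\ 0^{\gamma-1}\ast^{\beta-1}1^{\alpha+2}$; $\ \ast^{\gamma-1}0^y\ast$ |

The band contains $x$, $y$ and $t$ tiles of types VI, I and III respectively. The remaining tiles fill whole rows: VI below the band, I and III above it, and IV outermost.

Now let $m\equiv\rho\pmod w$ with $0<\rho<w$. If one of $X,Y,Z$ is at least $w-\rho$, set aside a row of $w-\rho$ such tiles followed by $\rho$ IV-tiles. Tile the rest as above, and insert this row on the appropriate side, just inside any whole rows of IV-tiles.

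Otherwise $X,Y,Z<w$. Use one of rows 1 and 2 for the VI-tiles and the other for the III-tiles, as $(0,1)$, with the shorter run in row 1. Put the I-tiles in row 4. Left-justify all three runs and fill every other cell with IV. ∎

### 7.2 Few IV-tiles: the criterion

Now let $m<\min(w,h)$. The setting is symmetric under transposition. Put $W=w-m$, $H=h-m$, $T=\binom m2$ and $\mathcal B=\{0,\dots,W\}\times\{0,\dots,H\}$. For $P=(a,b)$ write $\bar a=W-a$, $\bar b=H-b$ and
$$X_P=ab+m(a+b)+T,\qquad Y_P=\bar a\bar b+m(\bar a+\bar b)+T,\qquad Z_P=a\bar b+\bar ab.$$
Then $X_P+Y_P+Z_P=wh-m=X+Y+Z$. For $P\in\mathcal B$ and $j\ge1$, let $\mu=\min(\bar a,\bar b)$ and
$$\varphi_P(j)=\begin{cases}\mu&\text{if }j=1,\\ 2\mu+1&\text{if }j=2\text{ and }\bar a\ne\bar b,\text{ or if }j\ge6\text{ is even and }\mu>0,\\ 2\mu&\text{otherwise.}\end{cases}$$

**Theorem 9.** Let $X,Y,Z\ge1$ and $1\le m<\min(w,h)$. A tiling exists if and only if the instance or its dual satisfies one of the following.

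- (a) $X\le T$.
- (b) Some $P\in\mathcal B$ has $X\le X_P$ and $Y\le Y_P$.
- (c) Some $P\in\mathcal B$ has $1\le j:=X-X_P\le m-1$ and $Z\ge Z_P+\varphi_P(j)$.

### 7.3 Sufficiency

We use two families of tilings.

**Permutation tilings.** *Suppose $0\le\iota\le\min(X,Y,T)$, and some $P\in\mathcal B$ has $X\le X_P-T+\iota$ and $Y\le Y_P-T+\iota$. Then a tiling exists.*

Repeatedly decrease $a$ if $ab+\iota>X$, and increase $b$ if $\bar a\bar b+\iota>Y$. These moves stay in $\mathcal B$ and preserve both upper bounds. They end with $ab+\iota\le X$ and $\bar a\bar b+\iota\le Y$.

Place $m$ IV-tiles as a permutation matrix in an $m\times m$ *core*. Let every row and column read $1\cdots1\ast0\cdots0$, from the left and from the bottom. The rows and columns of two IV-tiles meet in two further cells. These are a VI and a I if one IV is north-west of the other, and two III-tiles otherwise. Choose a permutation with $\iota$ pairs of the first kind.

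Insert $a$ full and $\bar a$ empty columns, and $b$ full and $\bar b$ empty rows. They meet one another in $ab$ VI-tiles and $\bar a\bar b$ I-tiles. By choice of its position, each full line meets the core lines in any desired number $0,\dots,m$ of VI-tiles. Each empty line likewise gives any number $0,\dots,m$ of I-tiles. So we can attain $X$ and $Y$.

**Walk tilings.** The walks with $m$ steps $\pm1$ that end at $m$ are
$$c_t=t+2\,|\{i\in E:i>t\}|\qquad(0\le t\le m),$$
where $E\subseteq\{1,\dots,m\}$ is the set of falling steps. Call $\sum_{i\in E}(2i-1)$ the *weight*. Then $\sum_t\min(c_{t-1},c_t)$ equals $T$ plus the weight. The formula also shows:

**(W)** The weight is never 2. If $\min c_t=1$, the weight is 1. If the weight is even and at least 6, then $\min c_t\ge3$.

Put $E_j=\{(j+1)/2\}$ for odd $j$, and $E_j=\{1,j/2\}$ for even $j\ge4$. This set has weight $j$. The minimum $g_j$ of its walk is 1 for $j=1$, is 2 for $j=4$ and odd $j\ge3$, and is 3 otherwise.

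The *level* of a horizontal grid line is the number of arms crossing it. Any $\pm1$ walk in $[0,w]$ gives a stack of rows, read downward, with these levels and with the vertical arms left-justified. Each row consists of VI-tiles, one IV, and I-tiles. The number of VI-tiles is the smaller of its two levels. Full and empty rows can be inserted at any level.

If the first step rises, we may *shift* its IV by $d$ cells to the left, adjusting the vertical arms above it. This turns $d$ VI-tiles into III-tiles. The same applies to the last step if it falls.

**Condition (a).** By duality assume $X\le Y$. If $Z\ge2(T-X)$, use a permutation tiling with $\iota=X$ and $P=(0,0)$.

Otherwise we build a patch with $m'\le m$ IV-tiles, $X$ VI-tiles and $Z$ III-tiles. Its sides will be at most $m'+1$, and it will have no arms on its top or right side. We put it in the bottom left corner, put any leftover IV-tiles at the top of the last column, and fill the rest with I.

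Let $m_0$ be least with $\binom{m_0}2\ge X$, and put $\delta=\binom{m_0}2-X\le m_0-2$.

- If $Z\ge2\delta$, choose $m_0\le m'<m$ with $0\le Z-2\big(\binom{m'}2-X\big)<2m'$. A core of size $m'$ with $\iota=X$ has $2\big(\binom{m'}2-X\big)$ III-tiles. One empty row and one empty column supply the rest.
- If $\delta-1\le Z<2\delta$, use the walk $0,1,\dots,m_0-1,m_0-2$. Shift its last IV by $\delta-1$, and insert an empty row at level $Z-\delta+1$.
- If $1\le Z<\delta-1$, then $\delta\ge3$. Let $c$ be the $m_0$-step walk of $E_\delta$, and use the levels $m_0-c_{m_0-t}$. This gives $\binom{m_0}2-\delta$ VI-tiles and visits all levels $0,\dots,m_0-3$. Insert an empty row at level $Z$.

**Condition (b).** By (a) we may assume $X,Y>T$. Use a permutation tiling with $\iota=T$.

**Condition (c).** Transpose so that $\mu=\bar b\le\bar a$. We may assume $\bar a\ge1$, since otherwise $Y\le Y_P=T$.

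For $j\ne2$, take the levels $a+c_t$ given by $E_j$. Add $b$ full rows at the bottom and $\bar b$ empty rows at a lowest level. This gives $X_P+j$ VI-tiles and $Z_P+g_j\mu$ III-tiles.

For even $j$ we can instead use $E_{j+1}$, put the empty rows on top, and shift the first IV by one. This gives $X_P+j$ VI-tiles and $Z_P+2\mu+1$ III-tiles.

So we attain $Z_P+\varphi'$ III-tiles, where $\varphi'=\varphi_P(j)$, except that $\varphi'=2\mu+1$ when $j=2$ and $\bar a=\bar b$.

In these tilings the last column is empty, and the last $m-j-1$ IV-tiles occupy distinct columns to the right of all other IV-tiles. Moving the empty column past any number of them turns that many I-tiles into III-tiles. This covers $0\le Z-Z_P-\varphi'\le m-j-1$. For larger $Z$ we have $Y\le Y_P-\bar b-m$, so (b) holds at $P+(1,0)$.

The case $j=2$, $\bar a=\bar b$, $Z=Z_P+2\mu$ remains. Start with the tiling for $E_1$. Replace its last two mixed rows by a row consisting of $a+m-2$ VI-tiles, a IV, $\bar a$ I-tiles and a IV, followed by a full row. Adjust the vertical arms below. This adds one VI and $\bar a$ III-tiles, as required.

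### 7.4 Necessity

Take a tiling. Assume that $X,Y>T$ and that (b) fails. We prove (c) or its dual.

Every $P\in\mathcal B$ with $Z_P\le Z$ is now either *low* ($X_P<X$) or *high* ($Y_P<Y$), and not both.

**Step 1: two bounding points.** Transpose so that the number $k\le m$ of mixed rows is at least the number of mixed columns. Let the lowest and highest levels be $p$ and $w-\bar p$. Let there be $q$ full and $\bar q$ empty rows. Put
$$P^+=(p,q),\qquad P^-=(W-\bar p,H-\bar q),\qquad (g,e)=P^+-P^-.$$
Then $k=m-e$, and the levels have range $m-g$. This range is at most the number of mixed columns, so $g\ge e\ge0$.

A full row has at most $p+m$ VI-tiles. Order the mixed rows by distance from a grid line of lowest level. The $i$-th last has at most $p+m-i$ VI-tiles, since at most $m-i$ IV-tiles lie in earlier rows. Hence $X\le X_{P^+}$, and dually $Y\le Y_{P^-}$.

Counting III-tiles in empty and full rows gives $Z\ge p\bar q+\bar pq$.

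The set $\mathcal N=\{R\in\mathcal B:P^-\le R\le P^+\}$ is nonempty. For $R=(a,b)\in\mathcal N$, write $P^+=R+(g_1,e_1)$ and $P^-=R-(g_0,e_0)$. The last inequality becomes
$$Z-Z_R\ge g_1\bar b+e_1\bar a+e_0p+g_0q. \tag{6}$$
So every point of $\mathcal N$ is low or high.

Suppose $R$ is low and $R'=R+(1,0)$ is high. The positive integers $j=X-X_R$ and $j'=Y-Y_{R'}$ satisfy
$$j+j'=m+\bar b-(Z-Z_R). \tag{7}$$
For $R'=R+(0,1)$, replace $\bar b$ by $\bar a$.

**Step 2: all of $\mathcal N$ is low.** Then $P^+\notin\mathcal B$. Say $p>W$; the case $q>H$ is symmetric. Each point $R=(W,b)$ with $\min(q,H)\le b\le H$ satisfies $Z\ge p\bar q\ge Z_R+\bar b$.

The first of these points is low, and the last is high because $Y>T$. So some low one is followed by a high one. It has $\mu=0$ and $Z\ge Z_R+1$, and (7) gives $j\le m-1$. Thus (c) holds. The case where all of $\mathcal N$ is high is dual.

**Step 3: an adjacent pair.** Otherwise $\mathcal N$ contains a low point $R=(a,b)$ and a high point $R'$ equal to $R+(1,0)$ or $R+(0,1)$. By (6) and (7), $Z-Z_R\ge\mu$ and $j+j'\le m$. If $j=1$ then (c) holds, and if $j'=1$ its dual holds. So assume
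$$2\le j,j'\le m-2.$$

We need a sharper count when $R=P^-$. The highest level is then $a+m$. Let $X^*$ be $q(a+m)$ plus the number of vertical states 1 in mixed rows. Let $Y^*$ be $\bar q(w-p)$ plus the number of vertical states 0 in mixed rows. Then
$$X\le X^*,\qquad Y\le Y^*,\qquad X^*+Y^*=wh-m-p\bar q-\bar pq. \tag{8}$$
Put $J=X^*-X_R$.

If moreover $e=0$, each mixed row has one IV. The levels minus $a$ then form an $m$-step $\pm1$ walk $c$ with maximum $m$ and minimum $g$, and $J=\sum_t\min(c_{t-1},c_t)-T$. If $c_\tau=m$ with $0<\tau<m$, then $c_t\ge m-|t-\tau|$, which gives $J\ge\tau(m-\tau)\ge m-1$. Consequently:

**(W′)** If $R=P^-$, $e=0$ and $J\le m-2$, then the walk or its reverse ends at $m$, and $J$ is its weight.

Suppose $g+e=1$. Then $(g,e)=(1,0)$ and $R=P^-$, and (8) gives $j\le J\le m-j'\le m-2$. By (W′) and (W), $J=1$, contradicting $j\ge2$. So $g+e\ge2$.

**Step 4: reduction to equality.** Let $\mu'$ be the smaller coordinate of $R'$; it is the dual of $\mu$. If $\mu=0$, then $\mu'\ge1$. By duality we may therefore assume that $\mu'\ge1$ and that either $\mu=0$ or $\|P^+-R\|_1\ge\|R'-P^-\|_1$.

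These two distances sum to $g+e+1\ge3$. So $\mu=0$ or $g_1+e_1\ge2$, and in both cases $g_1\bar b+e_1\bar a\ge2\mu$. Also $p,q\ge\mu'\ge1$.

If $Z-Z_R>2\mu$, then (c) holds. Otherwise (6) and (8) force
$$R=P^-,\qquad Z-Z_R=g\bar b+e\bar a=2\mu,\qquad X=X^*,\quad Y=Y^*.$$
In particular $j=J$, and no mixed row contains a III. It remains to show that $\varphi_R(j)=2\mu$.

**Step 5: the equality case.** Suppose $e=0$. By (W′) and (W), $j\ne2$. If $j\ge6$ is even, then $g\ge3$, and $g\bar b=2\mu$ forces $\mu=0$. So $\varphi_R(j)=2\mu$.

Suppose $e\ge1$. Since $R\ne(W,H)$, the equation $g\bar b+e\bar a=2\mu$ forces $g=e=1$ and $\bar a=\bar b\ge1$. One mixed row has two IV-tiles and the others have one. The levels have range $m-1$, so the double row changes the level by 2. As $p,\bar p\ge1$, every mixed row contains both a VI and a I.

A row with one IV has its VI-tiles on one side and its I-tiles on the other. So the 0/1 pattern of arms along each of its two grid lines is monotone. The double row has one type between its IV-tiles and the other type outside them, so one of its two patterns is not monotone. Unmixed rows preserve patterns. Hence the double row is the first or last mixed row.

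The walk of levels has total length $m$ and range $m-1$, so it is monotone apart from a unit step at one end. The double step is at the other end. Up to reversal, the levels minus $a$ are
$$2,1,2,3,\dots,m-2,m\qquad\text{or}\qquad1,3,4,\dots,m,m-1.$$
These give $J=2$ and $J=2m-3$ respectively. Since $J\le m-2$, we have $j=2$. As $\bar a=\bar b$, again $\varphi_R(j)=2\mu$. This proves Theorem 9. ∎

### 7.5 The algorithm

We use the theorem of Khachiyan and Porkolab [6]. In fixed dimension, one can in polynomial time decide whether a convex set given by polynomial inequalities of bounded degree contains an integer point, and optimize a coordinate over its integer points.

Condition (a) is immediate. On the real box, $X_P\ge\text{const}$ is a lower bound on $(a+m)(b+m)$ and defines a convex set. The same holds for $Y_P$. So (b) can be decided in polynomial time. Suppose it fails, and put
$$C_i=\{P\in[0,W]\times[0,H]:Y_P\ge Y,\ X_P\ge X-i\}.$$
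This set is convex, and its integer points have $1\le j\le i$ because (b) fails. Every witness for (c) lies in $C_{m-1}$. Each unit step to the right or upward raises $X_P$ by at least $m$, so the integer points of $C_{m-1}$ are pairwise incomparable in the coordinatewise order.

On the two sides of $\mathcal B$ where $\mu=0$, condition (c) is a bounded Boolean combination of linear inequalities in one variable.

For $\mu\ge1$, fix $P$ modulo 4, which fixes $j$ modulo 4. Also fix the order of $\bar a$ and $\bar b$. Condition (c) says that $j\le m-1$ and $Z-Z_P$ is at least one of the following:

- $2\mu+1$;
- $2\mu$, where $j$ is odd, or $j=4$, or $j=2$ and $\bar a=\bar b$;
- $\mu$, where $j=1$.

The values $j=1,2,4$ are specified by the residue of $j$ and membership in $C_1,C_2,C_4$. So we have boundedly many questions of the following form. Does a convex subset of $C_{m-1}$ contain a point, in a given residue class, with
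$$(a-a_0)(b-b_0)\ge\tau,$$
where $a_0,b_0,\tau$ are given rationals?

If $\tau>0$, this inequality defines the union of two convex sets, and [6] applies to each.

If $\tau\le0$, split the plane into the four closed quadrants at $(a_0,b_0)$. The inequality holds throughout the north-east and south-west quadrants. In the north-west quadrant, incomparability implies that the candidate with the largest $a$ also has the smallest $b$. It therefore maximizes $(a-a_0)(b-b_0)$, and we find it by [6] and test it. The south-east quadrant is symmetric.

So (c) and its dual can be decided in polynomial time. Together with Theorem 7 and Proposition 8, this proves Theorem 1(4). ∎

## References

1. O. Aichholzer, R. Ganian, P. Keldenich, M. Löffler, G. Meijer, I. de Vlas, A. Weinberger, C. Wenk. Perfect rectangular tilings with two colors. ISAAC 2026; arXiv:2609.26022.
2. E. Bach. Explicit bounds for primality testing and related problems. *Math. Comp.* 55 (1990), 355–380.
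3. E. D. Demaine, M. L. Demaine. Jigsaw puzzles, edge matching, and polyomino packing: connections and complexity. *Graphs Combin.* 23 (2007), 195–208.
4. M. Ebbesen, P. Fischer, C. Witt. Edge-matching problems with rotations. FCT 2011; arXiv:1703.09421.
5. M. R. Garey, D. S. Johnson. *Computers and Intractability.* Freeman, 1979.
6. L. Khachiyan, L. Porkolab. Integer optimization on convex semialgebraic sets. *Discrete Comput. Geom.* 23 (2000), 207–224.
7. K. L. Manders, L. Adleman. NP-complete decision problems for binary quadratics. *J. Comput. System Sci.* 16 (1978), 168–184.
8. A. S. Schulz, C. Telha. Integer factorization and Riemann's hypothesis: why two-item joint replenishment is hard. arXiv:2007.09045.
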